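\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Jordan decompositions for DT-operators]{Angles, spectrality and Jordan decompositions for DT-operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a $\DT(\mu,c)$-operator. Working with amalgamation over the diagonal, we compute the Fuglede--Kadison determinant of the angle between two Haagerup--Schultz subspaces of $Z$. We deduce that $Z$ is spectral if and only if $\int_{w\ne z}|z-w|^{-2}\dd\mu(w)$ is essentially bounded. We also prove that $Z$ has a Jordan decomposition in the algebra of affiliated operators if and only if $\mu$ is purely atomic. In particular Voiculescu's circular operator has no such decomposition.
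\end{abstract}

\maketitle

\section{Introduction}

The DT-operators of Dykema and Haagerup \cite{DH1} are infinite-dimensional versions of a matrix in Schur form. Fix a compactly supported probability measure $\mu$ on $\C$ and a number $c>0$, and consider
\[
Z^{(n)}=\begin{pmatrix}
d_1& ct_{1,2}&\cdots&ct_{1,n}\\
0&d_2&\ddots&\vdots\\
\vdots&\ddots&\ddots&ct_{n-1,n}\\
0&\cdots&0&d_n
\end{pmatrix},
\]
where all entries are independent, the $d_i$ have law $\mu$, and the $t_{i,j}$ are centred complex Gaussian variables of variance $1/n$. An element $Z$ of a tracial von Neumann algebra $(\cN,\tau)$ is a $\DT(\mu,c)$-operator if its $*$-moments are the limits of those of $Z^{(n)}$. The quasi-nilpotent DT-operator $T$ is the case $\mu=\delta_0$, $c=1$. Voiculescu's circular operator is the case where $\mu$ is uniform on the unit disc and $c=1$.

For every $Z\in\cN$ and every Borel set $A\subseteq\C$, Haagerup and Schultz \cite{HS} constructed a projection $P(Z,A)$ which replaces the sum of the generalized eigenspaces with eigenvalues in $A$. These projections give a Schur form for arbitrary elements of $\cN$ \cite{DSZ}. The present paper is concerned with the Jordan form, that is, with writing $Z$ as the sum of a diagonalizable operator and a commuting quasi-nilpotent one.

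Aagaard and Haagerup \cite{AH} compute resolvents over the diagonal algebra, where the amalgamated $\mathcal R$-transform of $(T,T^*)$ is linear and is given by two Volterra operators. In section 3 we apply this Gaussian structure to the two-sided resolvent equation which describes the relative position of $p=P(Z,A)$ and $q=P(Z,B)$ for disjoint sets $A$ and $B$. When the angle $\theta$ between $p$ and $q$ is positive, we obtain
\begin{equation}\label{eq:1.1}
-\tau\bigl(\log(1-pqp)\bigr)=c^2\int_A\int_B\frac{\dd\mu(w)\dd\mu(z)}{|z-w|^2}.
\end{equation}
This is an operator counterpart of the product formulas for eigenvector overlaps of Ginibre matrices due to Chalker and Mehlig \cite{CM} and Bourgade and Dubach \cite{BD}. In section 4 we determine $\log\sin\theta$ up to a universal factor.

An operator has a Jordan form with a bounded similarity when it is spectral in the sense of Dunford. Dykema and Krishnaswamy-Usha \cite{DK1} characterized spectrality in terms of angles, and proved that the circular and the circular free Poisson operators are not spectral. In \cite{DK2} they extended this to DT-operators for which $\mu$ is radially symmetric and satisfies a concentration condition. This left open which DT-operators are spectral. In section 4 we prove that a $\DT(\mu,c)$-operator is spectral if and only if
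\begin{equation}\label{eq:1.2}
U_\mu(z)=\int_{\C\setminus\{z\}}\frac{\dd\mu(w)}{|z-w|^2}\quad\text{belongs to }L^\infty(\mu).
\end{equation}

Spectrality fails already for direct sums of matrices, so one is led to allow unbounded similarities. Schultz \cite{Sch} showed that the Haagerup--Schultz projections always define a measure whose values are idempotents in the algebra $\Aff(\cN)$ of affiliated operators. Nayak and Shekhawat \cite{NS} proved that in finite algebras of type I every operator has a Jordan decomposition in $\Aff(\cN)$, and they proposed this as the setting in which to look for a Jordan decomposition in type $\mathrm{II}_1$. In sections 5 and 6 we show that in type $\mathrm{II}_1$ it need not exist. More precisely, a $\DT(\mu,c)$-operator has a Jordan decomposition in $\Aff(\cN)$ if and only if $\mu$ is purely atomic. We treat the circular operator first. The general case also requires \'Sniady's formula
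\begin{equation}\label{eq:1.3}
\tau\bigl(((T^*)^kT^k)^n\bigr)=\frac{n^{nk}}{(nk+1)!},\qquad k,n\in\mathbb N,
\end{equation}
which was proved in \cite{Sn} and derived from the amalgamated $\mathcal R$-transform in \cite{AH}.

\section{Preliminaries}

All traces are faithful, normal and finite. A corner carries the restricted trace, and a Brown measure has total mass $\tau(1)$. A projection $p$ is $Z$-invariant if $Zp=pZp$. In that case the Brown measure $\mu_Z$ is the sum of the Brown measures of $pZp$ and $(1-p)Z(1-p)$. We use the following facts from \cite{HS} and \cite{Sch}.
\begin{enumerate}[(a)]
\item $P(Z,A)$ is the largest $Z$-invariant projection $p$ for which the Brown measure of $pZp$ is concentrated on $A$. It has trace $\mu_Z(A)$, lies in $W^*(Z)$, and does not depend on the ambient algebra.
\item The map $A\mapsto P(Z,A)$ takes countable unions and intersections to suprema and infima.
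\item $|(Z-\lambda)^k|^{1/k}$ converges strongly to a positive operator whose spectral projection for $[0,r]$ is $P(Z,\overline B(\lambda,r))$.
\end{enumerate}
A $\DT(\mu,c)$-operator is decomposable, its Brown measure is $\mu$, and its spectrum is the support of $\mu$ \cite[Sect.~5]{DH1}. Dividing $Z$ by $c$, we may assume that $c=1$, and we do so in all proofs.

For $x\in\Aff(\cN)$ we write $\tau(|x|>t)$ for $\tau(1_{(t,\infty)}(|x|))$. Both $\tau(|x+y|>s+t)$ and $\tau(|xy|>st)$ are at most $\tau(|x|>s)+\tau(|y|>t)$, and $\Aff(\cN)$ is a complete topological $*$-algebra for convergence in measure (cf.\ \cite{FK}). A set is \emph{bounded in measure} if $\tau(|x|>t)\to0$ uniformly on it as $t\to\infty$.

We next recall the canonical model of a variable with linear amalgamated $\mathcal R$-transform \cite{V}, \cite{Sp}, \cite{Sh}. Let $(\Omega,\mathrm d\omega)$ be a finite standard measure space, put $\cD=L^\infty(\Omega)$, and let
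\[
\mathcal F=\bigoplus_{n\ge0}\ \bigoplus_{u\in\{1,2\}^n}L^2(\Omega^{n+1}).
\]
The algebra $\cD$ acts by multiplication in the first variable. For $i=1,2$ the operator $\ell_i$ puts the letter $i$ in front of the word $u$ and adds a new first variable, on which the function does not depend. Put $C=\ell_1+\ell_2^*$ and $\cM=W^*(\cD,C)$. The constant function $\mathbf 1\in L^2(\Omega)$ defines a faithful trace $\tau$ on $\cM$, and compression to $L^2(\Omega)$ is the conditional expectation $E_\cD$.

For a function $F$ of $(\omega_0,\dots,\omega_n)$ and $0\le j\le n$ put
\[
\norm F_{(j)}^2=\operatorname*{ess\,sup}_{\omega_j}\int|F|^2\prod_{i\ne j}\mathrm d\omega_i .
\]
For a function $G$ of $m+1$ variables put $(F\circ G)(\omega_0,\dots,\omega_{n+m})=F(\omega_0,\dots,\omega_n)G(\omega_n,\dots,\omega_{n+m})$. The next lemma is an inequality of Haagerup--Buchholz type \cite{Bu}. Related bounds for powers appear in \cite{DK2}.

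\begin{lemma}\label{lem:int}
If all the norms $\norm F_{(j)}$ are finite, there is a unique $I_n(F)\in\cM$ such that $I_n(F)\mathbf 1$ is the function $F$ in the summand $u=(1,\dots,1)$. Moreover
\[
\norm{I_n(F)}\le\sum_{j=0}^n\norm F_{(j)},\qquad I_n(F)I_m(G)=I_{n+m}(F\circ G).
\]
\end{lemma}

\begin{proof}
For $F=f_0\otimes\dots\otimes f_n$ take $I_n(F)=f_0Cf_1\cdots Cf_n$. Since $\ell_2^*f\ell_1=0$ for $f\in\cD$, this equals
\[
\sum_{j=0}^nf_0\ell_1\cdots\ell_1f_j\ell_2^*\cdots\ell_2^*f_n .
\]
The $j$'th term vanishes unless the word begins with $n-j$ letters $2$. It replaces these by $j$ letters $1$, and sends a function $\xi$ to
\[
\int F(\omega_0,\dots,\omega_n)\,\xi(\omega_n,\dots,\omega_j,\dots)\dd\omega_{j+1}\cdots\mathrm d\omega_n .
\]
This description is linear in $F$, so it holds for finite sums of elementary tensors. By the Cauchy--Schwarz inequality with $\omega_j$ fixed, the term has norm at most $\norm F_{(j)}$. The product formula is clear for such sums.

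A general $F$ is the $L^2$-limit of its averages $F_k$ over products of finite partitions, and $\norm{F_k}_{(j)}\le\norm F_{(j)}$. Thus $I_n(F_k)$ is bounded and converges in $\norm\cdot_2$ to the required element. The product formula passes to the limit, because $\norm{F\circ G}_2$ is bounded both by $\norm F_{(n)}\norm G_2$ and by $\norm F_2\norm G_{(0)}$.
\end{proof}

Let $h:\Omega\to\mathbb R$ have a distribution without atoms, and put
\[
T=I_1\bigl(1_{\{h(\omega_0)<h(\omega_1)\}}\bigr).
\]
Then $(T,T^*)$ is a $\cD$-Gaussian pair. Its only non-zero cumulants are the Volterra operators
\[
E_\cD(TfT^*)(\omega)=\int_{h>h(\omega)}f,\qquad E_\cD(T^*fT)(\omega)=\int_{h<h(\omega)}f .
\]
For $\Omega=[0,1]$ and $h(x)=x$ this is the $\mathcal R$-transform used in \cite{AH}. It is important for us that $\cD$ may be larger than the algebra generated by $h$.

Let $\nu$ be a compactly supported measure of mass $m>0$. We say that $Z$ is \emph{of type $\nu$} if $\tau(1)=m$ and $Z$ is a $\DT(\nu/m,\sqrt m)$-operator with respect to $\tau/m$.

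\begin{lemma}\label{lem:model}
If $d\in\cD$ has distribution $\nu$, then $Z=d+T$ is of type $\nu$.
\end{lemma}

\begin{proof}
By scaling we may assume that $m=1$, and then that $h$ is uniformly distributed on $[0,1]$. If $d$ is a function of $h$, the statement is \cite[Theorem~4.4]{DH1} combined with \cite[Appendix]{DH2}.

By the moment-cumulant formula, a $*$-moment of $Z$ is a finite sum of integrals over powers of $\Omega$. Each integrand is a monomial in the $d(\omega_i)$ and their conjugates, multiplied by indicator functions of sets $\{h(\omega_i)<h(\omega_j)\}$. Hence the moment is a weakly continuous function of the joint distribution of $(h,d)$, the marginals being fixed. Every joint distribution is a limit of distributions with the same marginals for which $d$ is a function of $h$. Indeed, divide $[0,1]$ into short intervals and choose on each of them a function with the required conditional distribution.
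\end{proof}

The projections $1_{\{h<t\}}$ are $Z$-invariant. The compression of $Z$ to a subset of $\Omega$ has the same distribution as the model built on that subset. Consequently, if $\nu=\nu_1+\dots+\nu_k$, an operator of type $\nu$ can be realized as a block upper triangular matrix in which the compression to the blocks $i,\dots,j$ is of type $\nu_i+\dots+\nu_j$. We call this the realization \emph{in the order} $\nu_1,\dots,\nu_k$. In particular, the restriction of $Z$ to $P(Z,A)$ is of type $\nu|_A$.

\section{The equation $XZ_2-Z_1X=Y$ and the determinant of $1+X^*X$}

Let $\alpha$ and $\beta$ be non-zero finite compactly supported measures, concentrated on disjoint Borel sets $A$ and $B$. Put
\begin{align*}
\cE(\alpha,\beta)&=\iint\frac{\dd\alpha(z)\dd\beta(w)}{|z-w|^2},\\
\kappa(\alpha,\beta)&=\max\Bigl\{\Bigl\lVert\int\frac{\dd\beta(w)}{|\cdot-w|^2}\Bigr\rVert_{L^\infty(\alpha)},\
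\Bigl\lVert\int\frac{\dd\alpha(z)}{|z-\cdot|^2}\Bigr\rVert_{L^\infty(\beta)}\Bigr\}.
\end{align*}
Throughout this section $\kappa=\kappa(\alpha,\beta)$ is assumed finite, and $\cE=\cE(\alpha,\beta)$.

Let $\Omega$ be the union of $\Omega_1=[0,1]\times A$ and $\Omega_2=[1,2]\times B$, with the measures $\mathrm dx\otimes\alpha$ and $\mathrm dx\otimes\beta$. Let $h$ and $d$ be the two coordinates. With respect to $p_1=1_{\Omega_1}$ and $p_2=1_{\Omega_2}$ we have
\[
Z=d+T=\begin{pmatrix}Z_1&Y\\0&Z_2\end{pmatrix},\qquad Y=p_1Cp_2,
\]
and $p_1=P(Z,A)$. Suppose that $X\in p_1\cM p_2$ satisfies
\begin{equation}\label{eq:syl}
XZ_2-Z_1X=Y.
\end{equation}
Then $Z(X+p_2)=(X+p_2)Z_2$. So the graph of $X$ is invariant, and the restriction of $Z$ to it is similar to $Z_2$. By (a), the projection onto the graph is $P(Z,B)$.

We look for a solution of the form
\begin{equation}\label{eq:series}
X=\sum_{k,l\ge0}I_{k+l+1}(F_{k,l}).
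\end{equation}
Here $F_{k,l}$ is supported on the tuples along which $h$ increases, with the first $k+1$ points in $\Omega_1$ and the last $l+1$ points in $\Omega_2$. On this set it is a function $\varphi_{k,l}$ of the values of $d$, which we denote from left to right by $z_k,\dots,z_0,w_0,\dots,w_l$. By the product formula in lemma \ref{lem:int}, a norm convergent series \eqref{eq:series} solves \eqref{eq:syl} if $(w_0-z_0)\varphi_{0,0}=1$ and
\[
(w_l-z_k)\varphi_{k,l}=\varphi_{k-1,l}-\varphi_{k,l-1},\qquad k+l\ge1,
\]
where terms with a negative index are zero. The solution of this recursion is
\begin{equation}\label{eq:paths}
\varphi_{k,l}=(-1)^l\sum_\gamma\ \prod_{(i,j)\in\gamma}\frac1{w_j-z_i},
\end{equation}
where $\gamma$ runs through the $\binom{k+l}k$ increasing lattice paths from $(0,0)$ to $(k,l)$.

Put $n=k+l$. For a given $\gamma$, join $z_i$ to $w_j$ whenever $(i,j)\in\gamma$. Each step of $\gamma$ attaches one new vertex, so this graph is a tree with $n+1$ edges. Fix any one of the $n+2$ points of $\Omega$, regard it as the root, and integrate the squared modulus of the product in \eqref{eq:paths}, beginning with the leaves. Each edge contributes at most $\kappa$.

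The $h$-coordinates are integrated separately. If one of $k+1$ increasing points of $[0,1]$ is fixed at $x$, with $i$ points to its left, the others fill a set of volume
\begin{equation}\label{eq:vol}
\frac{x^i(1-x)^{k-i}}{i!\,(k-i)!}\le\frac1{k!}.
\end{equation}
Therefore, for every $j$,
\[
\norm{F_{k,l}}_{(j)}^2\le\binom nk^2\frac{\kappa^{n+1}}{k!\,l!}=\binom nk^3\frac{\kappa^{n+1}}{n!}.
\]
We have $\sum_k\binom nk^{3/2}\le8^{n/2}$ and $n+2\le2(3/2)^n$. Also $\sum_nx^n/\sqrt{n!}\le\sqrt2\,\mathrm e^{x^2}$ for $x\ge 0$, by the Cauchy--Schwarz inequality. So by lemma \ref{lem:int} the series \eqref{eq:series} converges in norm, and
\[
\norm X\le\sqrt\kappa\sum_{n\ge0}(n+2)\frac{(8\kappa)^{n/2}}{\sqrt{n!}}\le\sqrt{8\kappa}\,\mathrm e^{18\kappa}.
\]
In particular $1+\norm X^2\le\mathrm e^{44\kappa}$.

If we instead remove leaves until only the edge $z_0w_0$ remains, we get $\norm{F_{k,l}}_2^2\le\binom nk^3\kappa^n\cE/n!$. The terms of \eqref{eq:series} are orthogonal in $L^2(\cM,\tau)$, and $\norm{F_{0,0}}_2^2=\cE$. Finally $p_1-X$ is the idempotent with range $p_1$ whose kernel is the graph of $X$. Since the Haagerup--Schultz projections are determined by the $*$-distribution, we have obtained the following result.

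\begin{theorem}\label{thm:X}
Let $Z$ be of type $\alpha+\beta$, where $\kappa=\kappa(\alpha,\beta)<\infty$. The idempotent with range $P(Z,A)$ and kernel $P(Z,B)$ is bounded. If it is written as $P(Z,A)-X$, then
\[
1+\norm X^2\le\mathrm e^{44\kappa},\qquad \cE(\alpha,\beta)\le\norm X_2^2\le\mathrm e^{8\kappa}\,\cE(\alpha,\beta).
\]
\end{theorem}

For small $\kappa$ these estimates determine $\tau(\log(1+X^*X))$ to first order. We now show that the first order term is exact.

\begin{theorem}\label{thm:det}
In the situation of theorem \ref{thm:X},
\[
\tau\bigl(\log(1+X^*X)\bigr)=\cE(\alpha,\beta).
\]
\end{theorem}

\begin{proof}
For projections $p,q$ with $\norm{pq}<1$ put
\[
\Phi(p,q)=-\tau(\log(1-pqp))=\sum_{n\ge1}\frac{\tau((pq)^n)}n=\Phi(q,p).
\]
Let $q_1\le q$, and put $p'=p\vee q_1-q_1$ and $q'=q-q_1$. In the polar decomposition $(1-q_1)p=va$ we have $v^*v=p$ and $vv^*=p'$. Since $1-q=(1-q')(1-q_1)$,
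\[
p(1-q)p=a\,v^*p'(1-q')p'v\,a,\qquad a^2=p(1-q_1)p .
\]
The Fuglede--Kadison determinant on the corner $p$ is multiplicative, so
\begin{equation}\label{eq:chain}
\Phi(p,q)=\Phi(p,q_1)+\Phi(p',q').
\end{equation}

Now take $p=P(Z,A)$ and $q=P(Z,B)$. Then $pqp=X(1+X^*X)^{-1}X^*$, so that $\Phi(p,q)=\tau(\log(1+X^*X))$. This number depends only on $\alpha$ and $\beta$. We denote it by $\Phi(\alpha,\beta)$, and note that it is symmetric.

Let $\beta=\beta'+\beta''$ and realize $Z$ in the order $\beta',\alpha,\beta''$. Let $q_1$ be the first block and $r$ the sum of the first two blocks. By (a), $q_1\le q$. The restriction of $Z$ to $r$ is of type $\alpha+\beta'$. Its projection for $B$ is $q_1$. Its projection for $A$ is dominated by $p$ and has the same trace, so it is $p$. Hence $p\vee q_1=r$.

The compression of $Z$ to $1-q_1$ is of type $\alpha+\beta''$. Its projection for $A$ is the second block, which is $p'$. Its projection for $B$ is $q'$, because $q'$ is invariant, has the right trace, and carries a Brown measure concentrated on $B$. Thus \eqref{eq:chain} reads
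\[
\Phi(\alpha,\beta'+\beta'')=\Phi(\alpha,\beta')+\Phi(\alpha,\beta'').
\]
By symmetry $\Phi$ is also additive in $\alpha$, and so $\Phi(\alpha,\beta)=n^2\Phi(\alpha/n,\beta/n)$. For the pair $(\alpha/n,\beta/n)$ the numbers $\kappa$ and $\cE$ become $\kappa/n$ and $\cE/n^2$. Since $x/(1+x)\le\log(1+x)\le x$, theorem \ref{thm:X} gives
\[
\mathrm e^{-44\kappa/n}\,\cE\le\Phi(\alpha,\beta)\le\mathrm e^{8\kappa/n}\,\cE .
\]
Let $n\to\infty$.
\end{proof}

\section{Angles and spectrality of $\DT(\mu,c)$-operators}

From now on $Z$ is a $\DT(\mu,c)$-operator, $\tau(1)=1$, and $P(A)=P(Z,A)$. For disjoint Borel sets of positive measure we write $\kappa(A,B)=\kappa(\mu|_A,\mu|_B)$ and $\cE(A,B)=\cE(\mu|_A,\mu|_B)$. The angle $\theta(A,B)\in[0,\frac\pi2]$ is defined by $\cos\theta(A,B)=\norm{P(A)P(B)}$.

When $\kappa(A,B)$ is finite, section 3 applies to the restriction of $Z$ to $P(A\cup B)$. We denote the resulting operator $X$ by $X_{A,B}$. Since $P(B)$ is its graph, $\sin^{-2}\theta(A,B)=1+\norm{X_{A,B}}^2$.

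\begin{theorem}\label{thm:angle}
For all disjoint Borel sets $A,B$ of positive measure,
\[
\mathrm e^{-22c^2\kappa(A,B)}\le\sin\theta(A,B)\le\mathrm e^{-\frac12c^2\kappa(A,B)}.
\]
In particular $\theta(A,B)>0$ if and only if $\kappa(A,B)<\infty$, and in that case \eqref{eq:1.1} holds.
\end{theorem}

\begin{proof}
The first inequality follows from theorem \ref{thm:X}. For the second, let $A'\subseteq A$ and $B'\subseteq B$ be compact sets of positive measure. Then $\kappa(A',B')<\infty$, and $X_{A',B'}$ has range in $P(A')$. By theorem \ref{thm:det},
\[
\cE(A',B')\le\mu(A')\log\bigl(1+\norm{X_{A',B'}}^2\bigr)\le-2\mu(A')\log\sin\theta(A,B).
\]
Let $B'$ increase to $B$ up to a null set. As $A'$ is arbitrary, we get
\[
\int_B|z-w|^{-2}\dd\mu(w)\le-2\log\sin\theta(A,B)
\]
for almost every $z\in A$. The same holds with $A$ and $B$ interchanged. Finally \eqref{eq:1.1} is theorem \ref{thm:det}.
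\end{proof}

\begin{lemma}\label{lem:infinite}
Let $\nu$ be a finite compactly supported measure without atoms. Then $\int|z-w|^{-2}\dd\nu(w)=\infty$ for $\nu$-almost every $z$.
\end{lemma}

\begin{proof}
Otherwise the integral is bounded on a set of measure $m>0$. Let $\nu'$ be the restriction of $\nu$ to that set. For $r\le1$ the support can be divided into at most $Cr^{-2}$ sets of diameter at most $r$. By the Cauchy--Schwarz inequality, $(\nu'\otimes\nu')\{|z-w|\le r\}\ge m^2r^2/C$. Hence
\[
\iint\frac{\dd\nu'(z)\dd\nu'(w)}{|z-w|^2}=\int_0^\infty(\nu'\otimes\nu')\{|z-w|\le r\}\,\frac{2\dd r}{r^3}=\infty,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:spectral}
A $\DT(\mu,c)$-operator is spectral if and only if $U_\mu\in L^\infty(\mu)$. This condition implies that $\mu$ is purely atomic.
\end{theorem}

\begin{proof}
By \cite{DK1}, an element of a tracial von Neumann algebra is spectral if and only if it is decomposable and the angles between $P(Z,A)$ and $P(Z,\C\setminus A)$ are bounded away from zero, as $A$ runs through the Borel sets with $0<\mu_Z(A)<1$. DT-operators are decomposable. So by theorem \ref{thm:angle}, $Z$ is spectral if and only if $K=\sup_A\kappa(A,\C\setminus A)$ is finite.

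Clearly $K\le\norm{U_\mu}_\infty$. Conversely, let $A_n(z)$ be the half-open dyadic square of side $2^{-n}$ containing $z$. For almost every $z$ and all $n$, the integral of $|z-w|^{-2}$ over $\C\setminus A_n(z)$ is at most $K$. By monotone convergence $U_\mu(z)\le K$. The last assertion follows from lemma \ref{lem:infinite}.
\end{proof}

As an example, let $\mu$ have an atom at $1/n$ of mass proportional to $n^{-s}$ for each $n\in\mathbb N$, where $s>1$. Then $U_\mu(1/n)$ is proportional to $\sum_{j\ne n}j^{2-s}n^2(n-j)^{-2}$, and $Z$ is spectral precisely when $s\ge4$.

\section{Jordan decompositions. The circular case.}

\begin{definition}[cf.\ \cite{NS}]
A \emph{Jordan decomposition} of $Z\in\cN$ in $\Aff(\cN)$ is a decomposition
\[
Z=SNS^{-1}+Q,\qquad S,N,Q\in\Aff(\cN),
\]
where $S$ is invertible in $\Aff(\cN)$, $N$ is normal, $Q$ commutes with $SNS^{-1}$, and $|Q^k|^{1/k}\to0$ in measure.
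\end{definition}

The last condition means that $t^{-k}Q^k\to0$ in measure for every $t>0$. No boundedness or integrability is required of $S$, $N$ or $Q$. Our main result is the following.

\begin{theorem}\label{thm:jordan}
Let $Z$ be a $\DT(\mu,c)$-operator in a tracial von Neumann algebra $\cN$. Then $Z$ has a Jordan decomposition in $\Aff(\cN)$ if and only if $\mu$ is purely atomic.
\end{theorem}

We begin by showing that a Jordan decomposition must split $Z$ along its Haagerup--Schultz subspaces.

\begin{lemma}\label{lem:hyper}
The projection $p=P(\overline B(\lambda,r))$ is invariant under every $W\in\Aff(\cN)$ which commutes with $Z$.
\end{lemma}

\begin{proof}
Let $t>r$. By (c), applied to the restriction of $Z$ to $p$, we have $t^{-k}(Z-\lambda)^kp\to0$ in measure. Hence also $t^{-k}(Z-\lambda)^kWp\to0$.

Put $H_k=|(Z-\lambda)^k|^{1/k}$ and $H=\lim_kH_k$. Let $f:[0,\infty)\to[0,1]$ be continuous and vanish on $[0,t]$. Then $f(H_k)=a_k(Z-\lambda)^k$ with $\norm{a_k}\le t^{-k}$. So $f(H_k)Wp\to0$ in measure, and $f(H)Wp=0$. As $t$ and $f$ are arbitrary, (c) gives $(1-p)Wp=0$.
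\end{proof}

\begin{lemma}\label{lem:F}
Suppose that $Z$ has a Jordan decomposition. Let $E$ be the spectral measure of $N$, and put $F(A)=SE(A)S^{-1}$. The family of all $F(A)$ is bounded in measure, and for disjoint Borel sets $A$ and $B$
\[
F(A)P(A)=P(A),\qquad F(A)P(B)=0 .
\]
\end{lemma}

\begin{proof}
The first assertion follows from
\[
\tau(|F(A)|>t^2)\le\tau(|S|>t)+\tau(|S^{-1}|>t).
\]
For the second it suffices to prove that for all $\lambda\in\C$ and $r>0$
\begin{equation}\label{eq:disc}
F(B(\lambda,4r))\,p=p,\qquad\text{where }p=P(\overline B(\lambda,r)).
\end{equation}
Indeed, cover a compact set $K$ by discs of radius $r$ with centres in $K$, use (b), and let $r\to0$. This gives $F(K)P(K)=P(K)$. By inner regularity $F(A)P(A)=P(A)$ for all Borel sets $A$, and then $F(A)P(B)=F(A)F(B)P(B)=0$.

To prove \eqref{eq:disc} we may translate and assume $\lambda=0$. The operator $Z'=S^{-1}ZS$ commutes with $N$. Fuglede's theorem holds in $\Aff(\cN)$ \cite{BCSZ}, so $Z'$ commutes with $N^*$, and hence with every $E(A)$. By lemma \ref{lem:hyper}, $p$ is invariant under every $F(A)$. Thus the range projection $p'$ of $S^{-1}p$ commutes with every $E(A)$. It is also $Z'$-invariant. Put
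\[
e=p'E(\{|w|\ge4r\}),\qquad V=r^{-1}Z'e .
\]
We must show that $e=0$. We compute in $\Aff(e\cN e)$, where $V$ commutes with the projections $E(A)e$.

For a polynomial $g$ we have $g(V)=S^{-1}g(Z/r)p\,Se$. The spectral radius of $Zp$ is at most $r$. Therefore the finite sums $\sum_j\gamma_jV^j$, with scalars $|\gamma_j|\le2^{-j}$, form a set which is bounded in measure. We claim that the same is true for the finite sums
\begin{equation}\label{eq:sums}
W=\sum_ja_j(N)V^j,\qquad\sum_j2^j\norm{a_j}_\infty\le1,
\end{equation}
where the $a_j$ are Borel functions.

By approximation we may assume that the $a_j$ are constant on the sets $A_i$ of a finite partition. Put $e_i=E(A_i)e$. Given $\varepsilon>0$, choose $t$ such that $\tau(|G|>t)\le\varepsilon$ for all the scalar sums $G=\sum_j\gamma_jV^j$ above. Now let the $\gamma_j$ be independent random variables, uniformly distributed on the discs $\overline B(0,2^{-j})$. On $e_i$ the operator $G+\varepsilon W$ is again a scalar sum, with coefficients $\gamma_j+\varepsilon a_j|_{A_i}$. This translation changes the joint law of the coefficients by at most $2\varepsilon$ in total variation. Hence
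\[
\mathbb E\,\tau(|(G+\varepsilon W)e_i|>t)\le\mathbb E\,\tau(|Ge_i|>t)+2\varepsilon\tau(e_i).
\]
Summing over $i$, we find an outcome with $\tau(|G+\varepsilon W|>t)\le3\varepsilon$. It follows that $\tau(|W|>2t/\varepsilon)\le4\varepsilon$, which proves the claim.

Let $b$ be the inverse of $r^{-1}Ne$, so that $\norm b\le\frac14$. We have $\sum_j\binom{k+j-1}j2^j4^{-j}=2^k$. By the claim, the series
\[
W_k=\sum_{j\ge0}\binom{k+j-1}jb^jV^j
\]
converges in measure to the inverse of $(e-bV)^k$, and the sequence $2^{-k}W_k$ is bounded in measure. With $Q'=S^{-1}QS=Z'-N$ we have $e-bV=-r^{-1}bQ'e$. Therefore
\[
e=(-2b)^k\cdot r^{-k}Q'^ke\cdot2^{-k}W_k .
\]
The right hand side tends to $0$ in measure, so $e=0$.
\end{proof}

\begin{lemma}\label{lem:energy}
Suppose that there are pairs of disjoint Borel sets $A_n,B_n$ and a constant $K$ such that
\[
\cE(A_n,B_n)\to\infty,\qquad\kappa(A_n,B_n)\le K\,\cE(A_n,B_n)<\infty .
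\]
Then $Z$ has no Jordan decomposition.
\end{lem:energy}

\begin{proof}
Put $X_n=X_{A_n,B_n}$ and $\cE_n=\cE(A_n,B_n)$. By theorems \ref{thm:X} and \ref{thm:det}, the positive operator $\log(1+X_n^*X_n)$ has trace $\cE_n$ and norm at most $44K\cE_n$. It therefore exceeds $\cE_n/2$ on a projection of trace at least $1/(88K)$. So $(X_n)$ is not bounded in measure.

If $Z$ had a Jordan decomposition, lemma \ref{lem:F} would give
\[
F(A_n)P(A_n\cup B_n)=P(A_n)-X_n,
\]
and $(X_n)$ would be bounded in measure.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:jordan} for the circular operator]
Here $|z|^2$ is uniformly distributed on $[0,1]$. Let $A_n$ and $B_n$ consist of the points of the unit disc for which the fractional part of $n|z|^2$ lies in $[0,\frac14]$ and in $[\frac12,\frac34]$, respectively. The mean value of $|z-w|^{-2}$ over the argument of $w$ is $\bigl||z|^2-|w|^2\bigr|^{-1}$. Hence
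\[
\kappa(A_n,B_n)\le2\log(4n),\qquad
\cE(A_n,B_n)\ge\frac14\sum_{j=1}^{\lceil n/2\rceil}\frac1{4j}\ge\frac1{16}\log\frac n2 .
\]
By lemma \ref{lem:energy} there is no Jordan decomposition.
\end{proof}

\section{Jordan decompositions. The general case.}

For an irregular measure the energy may be carried by tight clusters, and lemma \ref{lem:energy} does not suffice. The following lemma, which is proved in appendix \ref{app}, says that this is the only other possibility.

\begin{lemma}\label{lem:dich}
There is a universal constant $c_1>0$ with the following property. Let $\nu$ be a compactly supported measure without atoms, of mass $m>0$. Let $L>0$ and $0<\varepsilon\le1$. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item There are disjoint Borel sets $A,B$ with $\kappa(\nu|_A,\nu|_B)\le121L$ and $\cE(\nu|_A,\nu|_B)\ge c_1\varepsilon mL$.
\item There are finitely many disjoint Borel sets $O_j$ of positive measure such that $\sum_j\nu(O_j)\ge c_1m$, $\nu(O_j)\ge c_1L(\diam O_j)^2$, and
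\[
\sum_{i\ne j}\int_{O_i}\frac{\dd\nu(w)}{|z-w|^2}\le\varepsilon L\qquad\text{for }z\in O_j .
\]
\end{enumerate}
\end{lemma}

On a tight cluster $Z$ resembles a translate of a multiple of $T$. We use \eqref{eq:1.3} to show that its powers are much larger on the whole cluster than on any small part of it.

\begin{lemma}\label{lem:cluster}
There are universal constants $c_2>0$ and $k_0\in\mathbb N$ with the following property. Let $c=1$ and $k\ge k_0$. Let $O$ be a Borel set with $\mu(O)>0$ and $\mu(O)\ge256k(\diam O)^2$, let $z_0\in O$, and put
\[
G=\bigl(k/\mu(O)\bigr)^{k/2}(Z-z_0)^kP(O).
\]
Then $\tau(|G|>1)\ge c_2\mu(O)$, and $\norm{GP(A)}\le2^{-k}$ for every Borel set $A\subseteq O$ with $\mu(A)\le\mu(O)/256$.
\end{lemma}

\begin{proof}
Consider the model of lemma \ref{lem:model} on a probability space, and let $a>0$. By lemma \ref{lem:int}, $(d+aT)^k=\sum_{n=0}^ka^nI_n(F_n)$. Here $F_n$ vanishes unless $h$ increases along the tuple, and $|F_n|\le\binom kn\norm d^{k-n}$. By \eqref{eq:vol} and the inequality $k^n/n!\le\mathrm e^k$,
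\begin{equation}\label{eq:power}
\begin{split}
k^{k/2}\norm{(d+aT)^k}&\le\sum_{n=0}^k(n+1)\binom kn\bigl(\sqrt k\norm d\bigr)^{k-n}a^n\Bigl(\frac{k^n}{n!}\Bigr)^{1/2}\\
&\le4^k\bigl(\sqrt k\norm d+a\bigr)^k .
\end{split}
\end{equation}
With respect to the normalized trace, the restriction of $\mu(O)^{-1/2}(Z-z_0)$ to $P(A)$ is distributed as $d+aT$, where $\sqrt k\norm d\le\frac1{16}$ and $a^2=\mu(A)/\mu(O)$. For $a\le\frac1{16}$, \eqref{eq:power} gives $\norm{GP(A)}\le2^{-k}$. For $A=O$ it gives $\norm G\le5^k$.

Take $A=O$, let $\tau_O$ be the normalized trace, and put $W(t)=k^{k/2}(td+T)^k$ for $t\in\C$. Then $W(1)$ is distributed as $G$. The function $\psi(t)=\tau_O(\log(1+W^*W))$ is subharmonic, because
\[
\partial_t\partial_{\bar t}\psi=\tau_O\bigl((1+W^*W)^{-1}W'^*(1+WW^*)^{-1}W'\bigr)\ge0 .
\]
It is constant on the unit circle, since $(d,\bar tT)$ is distributed as $(d,T)$ when $|t|=1$. Hence $\psi(1)\ge\psi(0)$.

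By \eqref{eq:1.3}, the operators $k^k(T^*)^kT^k$ and $(T^*T)^k$ have the same moments, and $\norm{T^*T}=\mathrm e$. Thus $\psi(0)\ge k\gamma$, where $\gamma=\tau_O(\log^+(T^*T))$ is a positive universal constant. On the other hand $\norm G\le5^k$ implies
\[
\psi(1)\le\log2+4k\,\tau_O(|G|>1).
\]
So we can take $c_2=\gamma/8$ and any $k_0\ge2\gamma^{-1}\log2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:jordan} in the general case]
Suppose first that $\mu$ is purely atomic, with atoms $a_1,a_2,\dots$, and put
\[
E_n=P(\{a_1,\dots,a_n\})-P(\{a_1,\dots,a_{n-1}\}).
\]
These projections are orthogonal and have sum $1$. By (b) and Kaplansky's formula there are partial isometries $v_n\in W^*(Z)$ with $v_n^*v_n=E_n$ and $v_nv_n^*=P(\{a_n\})$. The series $S=\sum_nv_n$ converges in measure. The range projection of $S$ is $\bigvee_nP(\{a_n\})=1$, so $S$ is invertible in $\Aff(\cN)$. Moreover
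\[
S^{-1}ZS=\sum_na_nE_n+\sum_nv_n^*(Z-a_n)v_n .
\]
The first sum is normal and commutes with the second. The second is a direct sum of operators distributed as $\mu(\{a_n\})^{1/2}T$, so it is quasi-nilpotent. This gives a Jordan decomposition.

Suppose next that the non-atomic part $\nu$ of $\mu$ has mass $m>0$, and that $Z$ has a Jordan decomposition. We apply lemma \ref{lem:dich} with $\varepsilon=\min\{1,c_1/(200\cdot256)\}$. We remove the atoms of $\mu$ from all the sets, so that $\mu$ and $\nu$ agree on them. By lemma \ref{lem:energy}, alternative (i) fails for all large $L$. So (ii) holds for all large $L$.

Put $P=P(\bigcup_jO_j)$. If the sets $O_j$ are divided into two groups, then $\kappa\le\varepsilon L$ for the two unions. By theorem \ref{thm:X} there are idempotents $e_j\in P\cN P$, with range $P(O_j)$ and vanishing on $P(O_i)$ for $i\ne j$. All their partial sums have norm at most $\mathrm e^{22\varepsilon L}$. Hence the involutions $\sum_j\pm e_j$ have norm at most $M=2\mathrm e^{22\varepsilon L}$. Averaging over the signs, we get
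\begin{equation}\label{eq:riesz}
M^{-2}\norm x^2\le\sum_j\norm{e_jx}^2\le M^2\norm x^2
\end{equation}
for all $x$ in the range of $P$.

Put $k=\lfloor c_1L/256\rfloor$. Let $G_j$ be the operator of lemma \ref{lem:cluster} for the set $O_j$, and put $G=\sum_jG_je_j$. The projections $f_j=1_{(1,\infty)}(|G_j|)\le P(O_j)$ have linearly independent ranges, so their supremum has trace at least $c_1c_2m$. For $x$ in the range of this supremum, \eqref{eq:riesz} applied to $Gx$ and to $x$ gives $\norm{Gx}\ge M^{-2}\norm x$. Therefore
\begin{equation}\label{eq:big}
\tau\bigl(|M^2G|>\tfrac12\bigr)\ge c_1c_2m .
\end{equation}

Since $\nu$ has no atoms, each $O_j$ can be divided into $256$ sets $A_{ij}$ of equal measure. Put $A_i=\bigcup_jA_{ij}$. If $x$ is in the range of $P(A_i)$, then $e_jx$ is in the range of $P(A_{ij})$. By lemma \ref{lem:cluster} and \eqref{eq:riesz}, $\norm{GP(A_i)}\le M^22^{-k}$.

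By lemma \ref{lem:F} we have $P=\sum_iF(A_i)P$, and the range of $F(A_i)P$ lies in $P(A_i)$. Hence
\[
M^2G=\sum_{i=1}^{256}M^2GP(A_i)\cdot F(A_i)P .
\]
In each term the first factor has norm at most $M^42^{-k}=16\,\mathrm e^{88\varepsilon L}2^{-k}$. This tends to $0$ as $L\to\infty$, because $88\varepsilon<(c_1/256)\log2$. The second factors are bounded in measure, uniformly in $L$. So $M^2G\to0$ in measure, which contradicts \eqref{eq:big}.
\end{proof}

\appendix

\section{A dichotomy for measures in the plane}\label{app}

\begin{proof}[Proof of lemma \ref{lem:dich}]
We use a Whitney decomposition adapted to $\nu$. Put
\[
u(z,r)=\int\frac{\dd\nu(w)}{(|z-w|+r)^2},\qquad\rho(z)=\inf\{r>0\mid u(z,r)\le L\}.
\]
The function $\rho$ is bounded. It is $1$-Lipschitz, because $u(z,r+|z-z'|)\le u(z',r)$. By lemma \ref{lem:infinite}, $\rho>0$ almost everywhere with respect to $\nu$. Wherever $\rho(z)>0$ we have $u(z,\rho(z))=L$.

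Consider the maximal half-open dyadic squares $R$ whose side length satisfies $s(R)\le\inf_R\rho$. They form a partition of $\{\rho>0\}$. By maximality and the Lipschitz property,
\[
s(R)\le\rho(z)\le5s(R),\qquad z\in R .
\]
It follows that the density $\Theta(R)=\nu(R)/s(R)^2$ is at most $49L$.

Call two of these squares \emph{neighbours} if their distance is less than half the larger side length. Each square is its own neighbour. By the Lipschitz property the side lengths of neighbours differ by a factor at most $10$. So each square has at most $D$ neighbours, where $D$ is universal.

For $z\in R$ let $v(z)$ be the $\nu$-integral of $|z-w|^{-2}$ over the squares which are not neighbours of $R$. On those squares $|z-w|\ge\rho(z)/10$, so $v\le121L$. Integrating the identity $u(z,\rho(z))=L$, we get
\begin{equation}\label{eq:A1}
\begin{split}
mL&\le\int v\dd\nu+\sum_{R,R'\text{ neighbours}}\frac{\nu(R)\nu(R')}{s(R)^2}\\
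&\le\int v\dd\nu+10D\sum_R\nu(R)\Theta(R).
\end{split}
\end{equation}
Put $\delta=1/(4000D^2)$ and $c_1=2^{-D-1}\delta$.

Suppose first that $\int v\dd\nu\ge\delta\varepsilon mL$. Colour the squares red or blue, independently and with equal probabilities. Let $A$ be the union of the squares all of whose neighbours are red, and let $B$ be the union of the blue squares. No square in $A$ is a neighbour of a square in $B$, so $\kappa(\nu|_A,\nu|_B)\le121L$. If $R$ and $R'$ are not neighbours, then $R\subseteq A$ and $R'\subseteq B$ with probability at least $2^{-D-1}$. Hence the expectation of $\cE(\nu|_A,\nu|_B)$ is at least $2^{-D-1}\int v\dd\nu$, and (i) holds for some colouring.

Suppose next that $\int v\dd\nu<\delta\varepsilon mL$. By \eqref{eq:A1}, $\sum_R\nu(R)\Theta(R)\ge mL/(20D)$. Since $\Theta\le49L$, the squares with $\Theta(R)\ge L/(40D)$ have total measure at least $m/(2000D)$. They can be divided into $D$ classes, none of which contains two distinct neighbours. One of these classes, say $(R_j)$, has total measure $m'\ge2\delta m$.

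Put $O_j=R_j\cap\{v\le\varepsilon L\}$. By Markov's inequality $\nu\{v>\varepsilon L\}\le\delta m$, so $\sum_j\nu(O_j)\ge m'/2$. Discarding the sets with $\nu(O_j)<\nu(R_j)/4$ removes at most $m'/4$. We keep finitely many of the others, with total measure at least $m'/5\ge c_1m$. Each of them satisfies
\[
\nu(O_j)\ge\frac{L\,s(R_j)^2}{160D}\ge c_1L(\diam O_j)^2 .
\]
The last condition in (ii) holds because $v\le\varepsilon L$ on $O_j$ and no two of the $R_j$ are neighbours.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} L. Aagaard and U. Haagerup, \emph{Moment formulas for the quasi-nilpotent DT-operator}, Internat. J. Math. \textbf{15} (2004), 581--628.

\bibitem{BCSZ} A. Ber, V. Chilin, F. Sukochev and D. Zanin, \emph{Fuglede--Putnam theorem for locally measurable operators}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1681--1692.

\bibitem{BD} P. Bourgade and G. Dubach, \emph{The distribution of overlaps between eigenvectors of Ginibre matrices}, Probab. Theory Related Fields \textbf{177} (2020), 397--464.

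\bibitem{Bu} A. Buchholz, \emph{Norm of convolution by operator-valued functions on free groups}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1671--1682.

\bibitem{CM} J. T. Chalker and B. Mehlig, \emph{Eigenvector statistics in non-Hermitian random matrix ensembles}, Phys. Rev. Lett. \textbf{81} (1998), 3367--3370.

\bibitem{DH1} K. Dykema and U. Haagerup, \emph{DT-operators and decomposability of Voiculescu's circular operator}, Amer. J. Math. \textbf{126} (2004), 121--189.

\bibitem{DH2} K. Dykema and U. Haagerup, \emph{Invariant subspaces of the quasinilpotent DT-operator}, J. Funct. Anal. \textbf{209} (2004), 332--366.

\bibitem{DK1} K. Dykema and A. Krishnaswamy-Usha, \emph{Angles between Haagerup--Schultz projections and spectrality of operators}, J. Funct. Anal. \textbf{281} (2021).

\bibitem{DK2} K. Dykema and A. Krishnaswamy-Usha, \emph{Some non-spectral DT-operators in finite von Neumann algebras}, J. Operator Theory (2023).

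\bibitem{DSZ} K. Dykema, F. Sukochev and D. Zanin, \emph{A decomposition theorem in $\mathrm{II}_1$-factors}, J. Reine Angew. Math. \textbf{708} (2015), 97--114.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{HS} U. Haagerup and H. Schultz, \emph{Invariant subspaces for operators in a general $\mathrm{II}_1$-factor}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{109} (2009), 19--111.

\bibitem{NS} S. Nayak and R. Shekhawat, \emph{On the Jordan--Chevalley--Dunford decomposition of operators in type I Murray--von Neumann algebras}, preprint, 2025.

\bibitem{Sch} H. Schultz, \emph{Brown measures of sets of commuting operators in a type $\mathrm{II}_1$ factor}, J. Funct. Anal. \textbf{236} (2006), 457--489.

\bibitem{Sh} D. Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. \textbf{166} (1999), 1--47.

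\bibitem{Sn} P. \'Sniady, \emph{Multinomial identities arising from free probability theory}, J. Combin. Theory Ser. A \textbf{101} (2003), 1--19.

\bibitem{Sp} R. Speicher, \emph{Combinatorial theory of the free product with amalgamation and operator-valued free probability theory}, Mem. Amer. Math. Soc. \textbf{132} (1998), no.~627.

\bibitem{V} D. Voiculescu, \emph{Operations on certain non-commutative operator-valued random variables}, Ast\'erisque \textbf{232} (1995), 243--275.

\end{thebibliography}

\end{document}
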